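\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbf{P}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\boo}{\mathbf{0}}
\newcommand{\kz}{\mathbf{z}}
\newcommand{\kx}{\mathbf{x}}
\newcommand{\zd}{\mathcal{Z}_d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\centerline{\Large\bf A short proof of the joint strong laws for local}
\medskip
\centerline{\Large\bf and occupation times of transient random walk}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract}: Cs\'aki, F\"oldes and R\'ev\'esz determined
which values are taken by the local times of two neighboring sites of a
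simple random walk in dimension $d\geq3$, and by the local time of a site
together with the occupation time of the unit sphere around it. We prove
all four of their theorems by one short argument. It also removes the
restriction $d\geq4$ from two of them, and reduces the error from
$\varepsilon\log n$ to $O(\log\log n)$.

\bigskip

\noindent Running title: Joint strong laws for local times

\section{Introduction and main results}

Let $\bs_0=\boo$, $\bs_n=\bx_1+\cdots+\bx_n$ be the simple symmetric
random walk on the integer lattice $\zd$, $d\geq3$. Its steps are
independent and uniformly distributed on the set $\cS(1)$ of the $2d$
unit vectors. For $\kz\in\zd$ and $n\leq\infty$ put
\[
\xi(\kz,n):=\#\{t:\ 1\leq t\leq n,\ \bs_t=\kz\},\qquad
\Xi(\kz,n):=\sum_{\bee\in\cS(1)}\xi(\kz+\bee,n).
\]
These are the local time of $\kz$ and the occupation time of the unit
sphere with center $\kz$. We write $\bp_\kx$ for the law of the walk
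started at $\kx$, $\bp=\bp_\boo$, $T_A:=\min\{t\geq1:\bs_t\in A\}$ and
$T_\kz:=T_{\{\kz\}}$. With any unit vector $\bee$, let
\[
\gamma:=\bp(T_\boo=\infty),\qquad
\alpha:=\frac{1-\gamma}{2-\gamma},\qquad
p:=\bp_\bee(T_{\cS(1)}<T_\boo).
\]
The subject goes back to the following law.

\bigskip\noindent\textbf{Theorem A} (Erd\H os and Taylor \cite{ET})
\textit{For $d\geq3$}
\[
\lim_{n\to\infty}\frac{\max_\kz\xi(\kz,n)}{\log n}
=\lambda:=-\frac1{\log(1-\gamma)}\qquad\mathrm{a.s.}
\]

It was extended to occupation times of the translates of a finite set in
\cite{CFRRS}. Sharp deviation probabilities for the maximal local time
were recently obtained by Li and Zheng \cite{LZ}. Our concern is the
joint behavior of two such quantities. With $0\log0=0$, let
\begin{align*}
g(x,y)&:=x\log x+y\log y-(x+y)\log(x+y)-(x+y)\log\alpha,\\
f(x,y)&:=x\log(2dx)+(y-x)\log((y-x)/p)-y\log y,
\end{align*}
\[
\cB:=\{x,y\geq0:\ g(x,y)\leq1\},\qquad
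\cD:=\{y\geq x\geq0:\ f(x,y)\leq1\}.
\]
Statements (a)--(d) below are Theorems 1.1--1.4 of \cite{CFR}.

\bigskip\noindent\textbf{Theorem B} (Cs\'aki, F\"oldes and R\'ev\'esz
\cite{CFR}) \textit{Let $0<\varepsilon<1$, and let $d\geq4$ in {\rm(a)}
and {\rm(c)}, $d\geq3$ in {\rm(b)} and {\rm(d)}. Almost surely, for all
large $n$ and all $\bee\in\cS(1)$:}
\begin{itemize}\itshape
\item[\rm(a)] The vectors $(\xi(\kz,n),\xi(\kz+\bee,n))$, $\kz\in\zd$,
lie in $((1+\varepsilon)\log n)\cB$. They include $(k+1,\ell)$ and
$(k,\ell+1)$ for every lattice point
$(k,\ell)\in((1-\varepsilon)\log n)\cB$.
\item[\rm(b)] The vectors $(\xi(\bs_j,\infty),\xi(\bs_j+\bee,\infty))$,
$0\leq j\leq n$, lie in $((1+\varepsilon)\log n)\cB$. They include
$(k+1,\ell)$ for every lattice point
$(k,\ell)\in((1-\varepsilon)\log n)\cB$.
\item[\rm(c)] The vectors $(\xi(\kz,n),\Xi(\kz,n))$, $\kz\in\zd$, lie in
$((1+\varepsilon)\log n)\cD$. They include $(k,\ell+1)$ for every
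lattice point $(k,\ell)\in((1-\varepsilon)\log n)\cD$.
\item[\rm(d)] The vectors
$(\xi(\bs_j+\bee,\infty),\Xi(\bs_j+\bee,\infty))$, $1\leq j\leq n$, lie
in $((1+\varepsilon)\log n)\cD$. They include $(k,\ell+1)$ for every
lattice point $(k,\ell)\in((1-\varepsilon)\log n)\cD$.
\end{itemize}

The same authors studied larger neighborhoods of heavy points in
\cite{CFR2} and the asymmetric walk on the line in \cite{CFR3}, where
(c) is again stated for $d\geq4$. We know of no earlier proof of the
inclusions in (a) and (c) for $d=3$.

We prove Theorem B in the following stronger form. Put
\[
h_n^+:=\log n+4\log\log n,\qquad h_n^-:=\log n-14\log\log n.
\]

\begin{theorem}
Let $d\geq3$. Almost surely, for all large $n$ and all $\bee\in\cS(1)$:
\begin{itemize}
\item[\rm(i)] $(\xi(\kz,n),\xi(\kz+\bee,n))\in h_n^+\cB$ for all
$\kz\in\zd$, and

$(\xi(\bs_j,\infty),\xi(\bs_j+\bee,\infty))\in h_n^+\cB$ for all
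$0\leq j\leq n$;
\item[\rm(ii)] for every lattice point $(k,\ell)\in h_n^-\cB$ there is
$1\leq j\leq n$ with
\[
(\xi(\bs_j,t),\xi(\bs_j+\bee,t))=(k+1,\ell)\quad
\text{for both } t=n \text{ and } t=\infty.
\]
\end{itemize}
\end{theorem}

\begin{theorem}
Let $d\geq3$. Almost surely, for all large $n$ and all $\bee\in\cS(1)$:
\begin{itemize}
\item[\rm(i)] $(\xi(\kz,n),\Xi(\kz,n))\in h_n^+\cD$ for all
$\kz\in\zd$, and

$(\xi(\bs_j+\bee,\infty),\Xi(\bs_j+\bee,\infty))\in h_n^+\cD$ for all
$0\leq j\leq n$;
\item[\rm(ii)] for every lattice point $(k,\ell)\in h_n^-\cD$ there is
$1\leq j\leq n$ with
\[
(\xi(\bs_j+\bee,t),\Xi(\bs_j+\bee,t))=(k,\ell+1)\quad
\text{for both } t=n \text{ and } t=\infty.
\]
\end{itemize}
\end{theorem}

The sets $h\cB$ and $h\cD$ increase with $h$, by (\ref{sets}) below.
Hence these theorems contain Theorem B for all $d\geq3$. To get the value
$(k,\ell+1)$ in (a), apply Theorem 1.1(ii) to $-\bee$ and $(\ell,k)$, and
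take $\kz=\bs_j-\bee$.

\bigskip\noindent\textbf{Remark 1.1} The proof rests on two
observations. For parts (i), we bound the probability that the excursion
counts of a set \emph{ever pass through} a given value, instead of the
probability that they end there. This treats all times, finite and
infinite, at once. For parts (ii), we make independent trials at
deterministic times. A successful trial may be spoiled by the distant
past or future, but we make so few trials that with high probability
none is spoiled.

Several ingredients are borrowed. The two kinds of excursions, their
binomial law and the truncation of their lengths come from \cite{CFR}.
Lower bounds by independent blocks go back to \cite{ET}. Applying the
Borel--Cantelli lemma over patterns rather than times is familiar from
the study of waiting times, see for example \cite{DK}.

\section{Preliminary facts and results}

The only estimate we quote is the classical bound (see
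\cite[Chapter 2]{LL})
\begin{equation}
\sup_{\kz\in\zd}\bp(\bs_t=\kz)\leq Ct^{-d/2},\qquad t\geq1.
\label{heat}
\end{equation}
Here and below $C$ is a constant depending only on $d$, not always the
same. By (\ref{heat}), every finite set is a.s.\ visited only finitely
often.

Fix $\bee\in\cS(1)$. We treat two sets $A$ together, both containing
$\boo$. An \emph{excursion} from a translate $\kz+A$ is the piece of path
between two consecutive visits to it, possibly a single step. Each
excursion gets one of two colors.
\begin{itemize}
\item \emph{The pair}, $A=\{\boo,\bee\}$. An excursion from $\kz+A$ is
red if it ends at $\kz$, and blue if it ends at $\kz+\bee$. Put
$a=b=\alpha$.
\item \emph{The sphere}, $A=\bee+\cS(1)$. An excursion from $\kz+A$ is
red if it passes through the center $\kz+\bee$, and blue otherwise. Put
$a=1/(2d)$ and $b=p$.
\end{itemize}
In both cases $a,b>0$.

\begin{lemma}
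Started at any $\kx\in A$, the walk begins with a red excursion from $A$
with probability $a$, begins with a blue one with probability $b$, and
never returns to $A$ with probability $\theta:=1-a-b>0$. Moreover,
\begin{equation}
r(m):=\max_{\kx\in A}\bp_\kx(m<T_A<\infty)\leq Cm^{-1/2},\qquad m\geq1.
\label{tail}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} For the sphere, the center can be entered only
from $A$ and left only to $A$. So an excursion is red exactly when its
first step goes to the center, which has probability $1/(2d)$. By symmetry
a blue excursion has probability $p$ from every starting point.

For the pair, let $q$ and $s$ be the probabilities that the first return
to $A$ occurs at the starting point and at the other point, respectively.
By symmetry they do not depend on $\kx$. Conditioning on the first step
and using symmetry, we get
$1-\gamma=\bp_\bee(T_\boo<\infty)=\bp(T_\bee<\infty)$. Decomposing
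$\{T_\boo<\infty\}$ and $\{T_\bee<\infty\}$ at time $T_A$ therefore gives
\[
1-\gamma=q+s(1-\gamma),\qquad 1-\gamma=s+q(1-\gamma).
\]
Since $\gamma>0$, it follows that $q=s=\alpha$.

If $\theta$ were $0$, the walk would visit $A$ infinitely often. Finally,
(\ref{tail}) follows by summing (\ref{heat}) over $t>m$. $\Box$

\bigskip
For integers $j,k,\ell\geq0$, let $E_j(k,\ell)$ be the event that,
starting at time $j$, the walk completes at least $k+\ell$ excursions
from $\bs_j+A$, and exactly $k$ of the first $k+\ell$ are red. We always
write $L=k+\ell$. By Lemma 2.1 and the strong Markov property,
\begin{equation}
\bp(E_j(k,\ell))=w(k,\ell):=\binom Lk a^kb^\ell.
\label{w}
\end{equation}
The next lemma converts excursion counts into local times.

\begin{lemma}
Suppose that the walk does not visit $F=\bs_j+A$ during $[0,j)$. Let
$j\leq t\leq\infty$, and let $k$ and $\ell$ be the numbers of red and blue
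excursions from $F$ completed by time $t$. Then
\begin{align}
(\xi(\bs_j,t),\xi(\bs_j+\bee,t))&=(k+\delta,\ell)
&&\text{for the pair,}\label{pair}\\
(\xi(\bs_j+\bee,t),\Xi(\bs_j+\bee,t))&=(k+\delta',k+\ell+\delta)
&&\text{for the sphere.}\label{sphere}
\end{align}
Here $\delta$ is the indicator of $\{j\geq1\}$, and $\delta'$ is the
indicator of $\{t<\infty,\ \bs_t=\bs_j+\bee\}$.
\end{lemma}

\noindent\textbf{Proof.} The visits to $F$ are the one at time $j$, which
is counted only if $j\geq1$, and the ends of the excursions. Every visit to
the center of the sphere at a time in $[1,t]$ is the midpoint of a red
excursion. That excursion is complete by time $t$ unless the visit occurs
at time $t$ itself. $\Box$

\section{The basic equations}

For $x,y\geq0$ define
\[
I(x,y):=x\log\frac{x}{a(x+y)}+y\log\frac{y}{b(x+y)},\qquad I(0,0):=0.
\]
Then $g(x,y)=I(x,y)$ for the pair and $f(x,y)=I(x,y-x)$ for the sphere.
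Since $I(hx,hy)=hI(x,y)$ for $h>0$, we have, in the respective cases,
\begin{equation}
h\cB=\{x,y\geq0:\ I(x,y)\leq h\},\qquad
h\cD=\{y\geq x\geq0:\ I(x,y-x)\leq h\}.
\label{sets}
\end{equation}

\begin{lemma}
Let $c:=-\log(a+b)>0$. For all integers $k,\ell\geq0$,
\begin{gather}
\frac{e^{-I(k,\ell)}}{L+1}\leq w(k,\ell)\leq e^{-I(k,\ell)},
\label{types}\\
I(k,\ell)\geq cL,\label{lin}\\
\max\{I(k+1,\ell),\,I(k,\ell+1)\}\leq I(k,\ell)+C.\label{shift}
\end{gather}
\end{lemma}

\noindent\textbf{Proof.} The first two statements are trivial for $L=0$.
For $L\geq1$, the number
$w(k,\ell)e^{I(k,\ell)}=\binom Lk(k/L)^k(\ell/L)^\ell$ is the largest of
the $L+1$ probabilities of the binomial distribution with parameters $L$
and $k/L$. This gives (\ref{types}), a standard bound of the method of
types. By concavity of the logarithm, $-I(k,\ell)/L\leq\log(a+b)$, which
is (\ref{lin}). Finally, (\ref{shift}) holds because
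$\partial I/\partial x=\log(x/(a(x+y)))\leq\log(1/a)$, and likewise
$\partial I/\partial y\leq\log(1/b)$. $\Box$

\section{Proof of Theorems, Parts (i)}

There are only finitely many choices of $A$, so the almost sure
statements of this section and the next hold for all of them
simultaneously.

\begin{lemma}
Almost surely, for all large $n$, if $E_j(k,\ell)$ occurs for some
$j\leq n$, then $I$ is at most $h_n^+$ at each of the points $(k,\ell)$,
$(k+1,\ell)$ and $(k,\ell+1)$.
\end{lemma}

\noindent\textbf{Proof.} By (\ref{w}) and (\ref{types}), for $L\geq1$,
\[
\bp\left(E_j(k,\ell)\text{ occurs for some }j\geq0
\text{ with }j+1\leq L^{-3}e^{I(k,\ell)}\right)\leq L^{-3}.
\]
The sum of these bounds over $(k,\ell)$ is
$\sum_{L\geq1}(L+1)L^{-3}<\infty$. By the Borel--Cantelli lemma there is
an a.s.\ finite random variable $K$ such that, for all $j,k,\ell$,
\[
E_j(k,\ell)\quad\text{implies}\quad
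I(k,\ell)\leq\log(j+1)+3\log(L+1)+K.
\]
For $j\leq n$, this inequality and (\ref{lin}) give $L=O(\log n)$, and
hence
\[
I(k,\ell)\leq\log n+3\log\log n+O(1).
\]
The implied constants depend only on $d$ and $K$. Now apply
(\ref{shift}). $\Box$

\bigskip\noindent\textbf{Proof of Theorem 1.1(i) and Theorem 1.2(i).}

Take $n$ so large that Lemma 4.1 applies and $\bs_n\notin\cS(1)$. Let $F$
be any pair of neighbors or any unit sphere. If the walk does not visit
$F$ during $[0,n]$, the corresponding vector at time $n$ is $(0,0)$, which
belongs to both $h_n^+\cB$ and $h_n^+\cD$. Every other vector in parts (i)
is the vector, at time $t=n$ or $t=\infty$, of a set $F$ first visited at
some time $j\leq n$.

Write such a set as $F=\bs_j+A$ with a suitable unit vector $\bee$, and
let $k,\ell$ be as in Lemma 2.2. Then $E_j(k,\ell)$ occurs. For the pair,
Lemma 4.1 and (\ref{sets}) show that the vector (\ref{pair}) lies in
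$h_n^+\cB$. The order of the two sites does not matter, as $\cB$ is
symmetric.

For the sphere, let $(x,y)$ be the vector (\ref{sphere}). The case
$\delta=0$, $\delta'=1$ would mean $\bs_n=\bee$, which we have excluded. So
$(x,y-x)$ is one of the three points in Lemma 4.1, and
$(x,y)\in h_n^+\cD$ by (\ref{sets}). $\Box$

\section{Proof of Theorems, Parts (ii)}

We say that $(k,\ell)$ is \emph{realized by time $n$} if, for some
$j\geq1$, the infinite path visits $\bs_j+A$ only during $[j,n]$ and makes
exactly $k$ red and $\ell$ blue excursions from it.

\begin{lemma}
Almost surely, for all large integers $M$, every $(k,\ell)$ with
$L\leq M$ is realized by time $3M^{13}e^{I(k,\ell)}$.
\end{lemma}

\noindent\textbf{Proof.} Fix a large $M$ and $(k,\ell)$ with $L\leq M$.
Put $m=M^{10}$ and $r=r(m)$, so that $r\leq CM^{-5}$ by (\ref{tail}).

For $j\geq m$, let $U_j$ be the event that $E_j(k,\ell)$ occurs and each of
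the $L$ excursions in question takes at most $m$ steps. On $U_j$, let
$\sigma_j$ be the time at which the last of them ends ($\sigma_j=j$ if
$L=0$). The probability $u:=\bp(U_j)$ does not depend on $j$. Since
$rM\to0$, Lemma 2.1 and (\ref{types}) give, for large $M$ and uniformly in
$(k,\ell)$,
\begin{equation}
u\geq\binom Lk(a-r)^k(b-r)^\ell\geq\frac{w(k,\ell)}2
\geq\frac{e^{-I(k,\ell)}}{2(M+1)}.
\label{u}
\end{equation}
Define
\begin{align*}
G_j&:=U_j\cap\{\bs_t\notin\bs_j+A\ \text{ for }\
t\in[j-m,j)\cup(\sigma_j,\sigma_j+m]\},\\
H_j&:=U_j\cap\{\bs_t\notin\bs_j+A\ \text{ for }\
t\in[0,j)\cup(\sigma_j,\infty)\}.
\end{align*}
On $H_j$ the point $(k,\ell)$ is realized by time $\sigma_j\leq j+Mm$. The
event $G_j$ is the local version of $H_j$: it depends only on the steps
$\bx_t$ with $j-m<t\leq j+(M+1)m$.

The reversed path $(\bs_{j-t}-\bs_j)_{0\leq t\leq j}$ is a simple random
walk from $\boo\in A$, independent of the steps after time $j$. Given
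$U_j$ and the path up to $\sigma_j$, the continuation
$(\bs_{\sigma_j+t}-\bs_j)_{t\geq0}$ is a simple random walk from a point of
$A$. Each of these two walks avoids $A$ during its first $m$ steps with
probability at least $\theta$. On $G_j\setminus H_j$ one of them returns to
$A$, but only after more than $m$ steps. Therefore
\begin{equation}
\bp(G_j)\geq\theta^2u,\qquad \bp(G_j\setminus H_j)\leq2ru.
\label{GH}
\end{equation}

Now make $N:=\lceil M/u\rceil$ trials, at the times
\[
j_i:=m+i(M+2)m,\qquad i=0,1,\ldots,N-1.
\]
Note that $M\leq Nu\leq M+1$. The events $G_{j_i}$ depend on disjoint sets
of steps, so they are independent. If no $H_{j_i}$ occurs, then either no
$G_{j_i}$ occurs or some $G_{j_i}\setminus H_{j_i}$ does. By (\ref{GH}),
\begin{equation}
\bp(\text{no }H_{j_i}\text{ occurs})\leq(1-\theta^2u)^N+2rNu
\leq e^{-\theta^2M}+2r(M+1)\leq CM^{-4}.
\label{fail}
\end{equation}
If some $H_{j_i}$ occurs, then by (\ref{u}), for large $M$, the point
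$(k,\ell)$ is realized by time
\[
N(M+2)m\leq2(M+1)^2(M+2)M^{10}e^{I(k,\ell)}\leq3M^{13}e^{I(k,\ell)}.
\]
There are at most $(M+1)^2$ points $(k,\ell)$ with $L\leq M$. By
(\ref{fail}), the probability that the assertion fails for $M$ is thus at
most $CM^{-2}$, and the Borel--Cantelli lemma applies. $\Box$

\bigskip\noindent\textbf{Proof of Theorem 1.1(ii) and Theorem 1.2(ii).}

Let $n$ be large and $M=\lceil c^{-1}\log n\rceil$. If
$I(k,\ell)\leq h_n^-$, then $L\leq M$ by (\ref{lin}), and
\[
3M^{13}e^{I(k,\ell)}\leq3M^{13}n(\log n)^{-14}\leq n.
\]
By Lemma 5.1, every such $(k,\ell)$ is realized by time $n$. For the
corresponding $j$, Lemma 2.2 applies to both $t=n$ and $t=\infty$ with
$\delta=1$. For the sphere we also have $\delta'=0$, because a visit to the
center at time $n$ would force a visit to the sphere at time $n+1$.

In view of (\ref{sets}), formula (\ref{pair}) now gives Theorem 1.1(ii).
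Given a lattice point $(k,\ell)\in h_n^-\cD$, apply the above to
$(k,\ell-k)$. Then (\ref{sphere}) takes the value $(k,\ell+1)$, which gives
Theorem 1.2(ii). $\Box$

\section{Further discussions}

We first compare the two proofs. In \cite{CFR}, parts (i) are proved for
$t=\infty$ and then transferred to $t=n$ by a last visit decomposition.
That step needs the convergence of a double series, and is the source of
the condition $d\geq4$. Lemma 4.1 makes the transfer unnecessary. For
parts (ii), the trials in \cite{CFR} start at random times, at which the
walk enters a translate of $A$ for the first time. A strong law for the
number of such times has to be proved beforehand, through a variance
estimate. Here the single line (\ref{fail}) takes the place of this
construction, and it handles the past and the future in the same way.

The consequences of Theorem B(a) and (c) drawn in \cite{CFR} now hold in
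dimension three as well. For instance, $y\mapsto g(\lambda,y)$ is strictly
convex and attains its minimum $1$ at $y=\lambda(1-\gamma)$. Since $\cB$ is
compact, Theorem 1.1(i) shows that, almost surely, for every sequence
$\kz_n$ and every $\bee\in\cS(1)$,
\[
\xi(\kz_n,n)\sim\lambda\log n\quad\text{implies}\quad
\xi(\kz_n+\bee,n)\sim\lambda(1-\gamma)\log n.
\]

We have not tried to optimize the constants $4$ and $14$. However, a
correction of order $\log\log n$ is necessary in Theorem 1.1(ii). Let
$\beta<1/2$, and let $k$ be the largest integer with
$g(k,k)=-2k\log(2\alpha)\leq\log n-\beta\log\log n$. Then
\[
w(k-1,k+1)\leq w(k,k)=\binom{2k}k\alpha^{2k}
=O\left(n^{-1}(\log n)^{\beta-1/2}\right).
\]
Suppose that a pair not containing $\boo$ has local times $(k+1,k)$ at
time $n$. By (\ref{pair}), $E_j(k,k)$ or $E_j(k-1,k+1)$ occurs for some
$j\leq n$ and some $\bee$, and the probability of this tends to $0$. The
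pairs containing $\boo$ have a.s.\ bounded local times. Hence
Theorem 1.1(ii) becomes false if $14$ is replaced by any $\beta<1/2$.

\end{document}
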